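\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bd}{\partial}
\newcommand{\asdimAN}{\operatorname{asdim}_{\mathrm{AN}}}

\title{Assouad-Nagata dimension of $C'(1/6)$ groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sledd proved that a finitely generated $C'(1/6)$ group has Assouad-Nagata dimension at most $2$, even when it has infinitely many relators. We give a short proof of this theorem whose only outside ingredients are van Kampen's lemma and Euler's formula. It needs neither Strebel's classification of geodesic triangles nor the Hurewicz mapping theorem.
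\end{abstract}

\section{Introduction}

A metric space has asymptotic dimension at most $n$, in the sense of Gromov \cite{Gromov}, if for every $r$ it has a uniformly bounded cover of which each $r$-ball meets at most $n+1$ members. Asking for the bound on the diameters to be linear in $r$ leads to Assouad-Nagata dimension \cite{Assouad, BDLM}. Both dimensions are quasi-isometry invariants of finitely generated groups.

The purpose of this paper is to give a simpler proof of the following result.

\begin{introtheorem}[Sledd \cite{Sledd}]\label{IntroThm}
The Assouad-Nagata dimension of a finitely generated $C'(1/6)$ group does not exceed $2$.
\end{introtheorem}

The set of relators may be infinite, so the group need not be hyperbolic. It is this case that Sledd uses in \cite{Sledd2} to build groups with prescribed asymptotic and Assouad-Nagata dimensions. The theorem fails for infinite graphical presentations \cite{Osajda}. For the different condition $C(3)$--$T(6)$, Blufstein, Chepoi, Gui and Osajda \cite{BCGO} have recently obtained the bound $338$.

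The only earlier proof of Theorem \ref{IntroThm} known to us is Sledd's. Adapting a method from hyperbolic geometry \cite{Roe, BellFujiwara, Bowditch}, he shows that a geodesic spanning tree of the Cayley graph is \emph{tight}: the tree paths from a ball back to the root soon merge into at most two. The Hurewicz mapping theorem of \cite{BDLM} then gives the dimension bound. His proof of tightness rests on Strebel's classification of diagrams for geodesic triangles \cite{Strebel}. He estimates the corner regions of these diagrams, glues two of them along a side, and analyzes the ways in which their faces can meet and cancel.

We also prove tightness, but by another argument. A ball is connected, so a failure of tightness is detected by two \emph{edges} outside the tree. Each of these edges closes up a geodesic \emph{bigon}, and the diagram of a bigon is just a row of faces. About triangles we need only one fact: if a path made of two geodesics is embedded and is more than three times as long as the distance between its ends, then it contains more than two thirds of a relator. This follows by passing to a shortest such path. No triangles are classified and no diagrams are glued. Finally, an explicit partition takes the place of the Hurewicz theorem.

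Three ideas are taken from \cite{Sledd}: tightness itself, cutting annuli along the branches of the tree, and reaching a contradiction from a corner face that follows a geodesic for a third of its perimeter. The curvature count and the shape of bigons are classical \cite{LyndonSchupp, Strebel, McCammondWise}, and we include their proofs. Our tightness constant is $14$ where Sledd's is $9$, which makes no difference to the theorem.

Section \ref{Prelims} recalls the definition of the dimension. Section \ref{Tight} turns a tight tree into a partition of multiplicity $3$. Section \ref{vKD} contains all the arguments with diagrams, and Section \ref{Main} deduces that geodesic spanning trees of $C'(1/6)$ groups are tight.

\section{Preliminaries on Assouad-Nagata dimension}\label{Prelims}

In a metric space $(X,d)$, we write $B(x,r)$ for the closed ball of radius $r$ about $x$. A cover has \emph{$r$-multiplicity} at most $k$ if no such ball meets more than $k$ of its members.

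\begin{definition}
We write $\asdimAN(X) \leq n$ if there are constants $\lambda, \mu$ such that, for each $r>0$, some cover of $X$ by sets of diameter at most $\lambda r+\mu$ has $r$-multiplicity at most $n+1$.
\end{definition}

This is the asymptotic Assouad-Nagata dimension, and requiring $\mu=0$ gives the Assouad-Nagata dimension. Our metrics take integer values, so the two agree and it is enough to treat integers $r \geq 1$. (For $r<1$, use the cover by points.) A finitely generated group carries the word metric of any finite generating set.

\section{Tight geodesic spanning trees}\label{Tight}

Let $\Gamma$ be a connected graph with edges of length one, vertex set $X$ and base vertex $1$. Put $\|x\|=d(1,x)$. Balls are taken in $X$. Choosing for each vertex $x \neq 1$ one edge to a vertex of smaller norm produces a \emph{geodesic spanning tree} $T$. We write $[x,y]$ for the path from $x$ to $y$ in $T$, so that every $[1,x]$ is a geodesic of $\Gamma$. The last common vertex of $[1,x]$ and $[1,y]$ is denoted $x \wedge y$. For an integer $t \leq \|x\|$, let $\pi_t(x)$ be the vertex of $[1,x]$ of norm $\max(t,0)$. Then $\pi_s(x)=\pi_s(\pi_t(x))$ for $s \leq t$.

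\begin{definition}
Let $K$ be a positive integer. The tree $T$ is \emph{$K$-tight} if $|\pi_t(B(g,r))| \leq 2$ for all $g \in X$ and all integers $r \geq 1$ and $t \leq \|g\|-Kr$.
\end{definition}

Up to rounding, this is the $(1/K,2)$-tightness of \cite{Sledd}. The partition below imitates a brick wall: we cut annuli along the branches of $T$, and move the cuts in every second annulus. Labeling a point by the image of a ball around it is a familiar device; compare \cite{ANWZ, BCGO}.

\begin{proposition}\label{Cover}
If $T$ is $K$-tight, then for every integer $r \geq 1$ there is a partition of $X$ of $r$-multiplicity at most $3$ into sets of diameter at most $(12K+8)r$. In particular, $\asdimAN(X) \leq 2$.
\end{proposition}

\begin{proof}
Put $L=(3K+1)r$. For $n \geq 0$, let $A_n=\{x \in X \mid nL \leq \|x\|<(n+1)L\}$ and $f_n=\pi_{(n-1)L}$. Give $x \in A_n$ the label
$$P(x)=\begin{cases} \{f_n(x)\} & \text{if $n$ is even,}\\ f_n(B(x,2r)) & \text{if $n$ is odd,}\end{cases}$$
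and partition each $A_n$ according to labels. The vertex $f_n(x)$ belongs to $P(x)$ and is within $2L$ of $x$, and every element of $P(x)$ is within $2L+4r$ of $x$. So two points of $A_n$ with the same label are at distance at most $4L+4r=(12K+8)r$.

Now let $B=B(g,r)$ and $B^+=B(g,3r)$. If $B$ meets $A_n$, then $(n-1)L \leq \|g\|-3Kr$, so $|f_n(B^+)| \leq 2$ by tightness. We count the labels of points $x \in B \cap A_n$.
\begin{itemize}
\item If $n$ is even, there are at most two, and only one if $|f_n(B)|=1$.
\item If $n$ is odd, then $f_n(B) \subseteq P(x) \subseteq f_n(B^+)$. So there are at most two, and only one if $f_n(B)=f_n(B^+)$.
\end{itemize}
We are done if $B$ meets just one annulus. Otherwise it meets exactly two, say $A_{n-1}$ and $A_n$. Since $|f_n(B^+)| \leq 2$, either $|f_n(B)|=1$ or $f_n(B)=f_n(B^+)$. The same alternative holds for $f_{n-1}$, which factors through $f_n$. In the first case the even annulus contributes only one label, and in the second case the odd one does. Hence $B$ meets at most three parts.
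\end{proof}

\section{Van Kampen diagrams and small cancellation}\label{vKD}

\subsection{The $C'(1/6)$ condition}

From now on $G=\langle S \mid R\rangle$ is a $C'(1/6)$ presentation. Thus $R$ is a set of nonempty cyclically reduced words, which we take to be closed under inverses and cyclic shifts, and a common prefix of distinct $u,v \in R$ always has length less than $\frac16\min(|u|,|v|)$. Proper powers are allowed.

Let $\Gamma$ be the Cayley graph, with an edge of length one from $g$ to $gs$ for each $g \in G$ and $s \in S$. The length of a path $p$ is $\ell(p)$. Subpaths may be read in either direction and may end inside edges. Two paths \emph{overlap} if they share a segment of positive length. A \emph{relator circuit} is a closed edge path with label in $R$, considered up to base point and direction. We use two facts about relator circuits.
\begin{enumerate}[label=(R\arabic*)]
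\item\label{Half} A geodesic subpath of a relator circuit $C$ has length at most $\frac12\ell(C)$.
\item\label{Piece} If relator circuits $C$ and $C'$ have a common subpath of length at least $\frac16\min(\ell(C),\ell(C'))$, then $C=C'$.
\end{enumerate}
The first holds because the rest of $C$ joins the same two points. For the second, read both circuits starting with the first edge of the common subpath. The labels agree by the $C'(1/6)$ condition, and so the paths agree.

\subsection{Van Kampen diagrams}

A \emph{simple geodesic polygon} is an embedded circle $Z \subseteq \Gamma$, divided by finitely many points, its \emph{corners}, into geodesics, its \emph{sides}. A corner need not be a vertex. A \emph{diagram} for $Z$ is a finite cell decomposition $M$ of a closed disc, with a combinatorial map from its $1$-skeleton to $\Gamma$ that identifies $\bd M$ with $Z$ and sends the boundary path $\bd F$ of each face $F$ to a relator circuit.

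Since relators are cyclically reduced, $M$ has no vertex of degree $1$. If $M$ has at least two faces, then its vertices of degree at least $3$, called \emph{nodes}, cut the $1$-skeleton into \emph{arcs}. An arc is \emph{exterior} if it lies in $\bd M$, and \emph{interior} otherwise.

\begin{lemma}[van Kampen; see {\cite[Chapter V, \S\S1--2]{LyndonSchupp}}]\label{vKL}
Every simple geodesic polygon has a diagram in which each interior arc of each face $F$ has length less than $\frac16\ell(\bd F)$.
\end{lemma}

This is the usual reduced van Kampen diagram, whose interior arcs are pieces. It is a disc because $Z$ is embedded. All our diagrams are chosen as in Lemma \ref{vKL}.

Let $e(F)$ and $i(F)$ be the numbers of exterior and interior arcs in $\bd F$, counted with multiplicity, and put
$$\kappa(F)=6-2e(F)-i(F).$$
A face with $e(F)=1$ and $i(F)=i \in \{1,2,3\}$ is an \emph{$i$-shell}, or just a \emph{shell}. It has $\kappa(F)=4-i$, and its exterior arc is longer than $(1-\frac i6)\ell(\bd F)$. A shell \emph{holds} the corners that lie in the interior of its exterior arc. No corner is held by two shells.

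\begin{lemma}\label{Curvature}
Let $M$ be a diagram with at least two faces for a simple geodesic polygon.
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\sum_F \kappa(F) \geq 6$, with equality only if all nodes have degree $3$.
\item Every face with $\kappa(F)>0$ is a shell, and every shell holds a corner.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $M$ have $n_0$ nodes, $n_1$ arcs and $n_2$ faces. Euler's formula $n_0-n_1+n_2=1$ gives
$$\sum_F\kappa(F)=6n_2-2n_1=6+2(2n_1-3n_0),$$
and $2n_1$ is the sum of the degrees of the nodes.

(b) In $\bd F$ an exterior arc is always followed by an interior one, so $i(F) \geq e(F)$. If $e(F)=0$, then $i(F) \geq 7$. So $\kappa(F)>0$ forces $e(F)=1$ and $1 \leq i(F) \leq 3$. The exterior arc of a shell is longer than $\frac12\ell(\bd F)$, so by \ref{Half} it does not lie in a single side.
\end{proof}

\subsection{Simple geodesic bigons and triangles in $C'(1/6)$ groups}

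The next two lemmas are all that Section \ref{Main} needs from diagrams.

\begin{lemma}\label{Bigon}
Let $Z$ be a simple geodesic bigon whose sides run from $a$ to $m$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item There is a relator circuit $E$ with $\ell(E) \leq \ell(Z)$ such that each side of $Z$ begins with a subpath of $E$ of length $\frac13\ell(E)$.
\item If a relator circuit $C$ has a subpath of length at least $\frac13\ell(C)$ in a side of $Z$, then every subpath of $C$ of length at least $\frac16\ell(C)$ overlaps $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a diagram for $Z$. We first show that $M$ is a row of faces $F_1,\ldots,F_k$ leading from $a$ to $m$, with $F_j$ separated from $F_{j+1}$ by an arc $\iota_j$ that joins the two sides.

This is clear if $M$ has one face. Otherwise Lemma \ref{Curvature} leaves only one possibility: there are two $1$-shells, holding $a$ and $m$, all other faces have $\kappa=0$, and all nodes have degree $3$. Let $F_1$ be the shell holding $a$. Its interior arc $\iota_1$ has both ends on $\bd M$. Given an interior arc $\iota_j$ of $F_j$ with both ends on $\bd M$, let $F_{j+1}$ be the face on its other side. The ends of $\iota_j$ have degree $3$, so in $\bd F_{j+1}$ it is preceded and followed by exterior arcs. If these are the same arc, then $F_{j+1}$ is the shell holding $m$, and no faces remain. If not, then $i(F_{j+1}) \geq e(F_{j+1}) \geq 2$, and $\kappa(F_{j+1})=0$ forces both numbers to be $2$. The other interior arc $\iota_{j+1}$ of $F_{j+1}$ then has both ends on $\bd M$, and we continue. Each $\iota_j$ cuts the disc in two, so no face is repeated and the process stops. Each $\iota_j$ separates $a$ from $m$, and therefore joins the two sides.

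Thus each side of $Z$ is cut into $k$ consecutive \emph{segments}, and $\bd F_j$ consists of the $j$th segment of each side and at most two interior arcs. By \ref{Half} each of the two segments has length at most $\frac12\ell(\bd F_j)$. So each is longer than
$$\left(1-\tfrac12-\tfrac26\right)\ell(\bd F_j)=\tfrac16\ell(\bd F_j).$$

(a) Let $E$ be the image of $\bd F_1$. As $F_1$ has at most one interior arc, its segments are longer than $\frac13\ell(E)$. The arc $\iota_1$, if present, is shorter than $\frac16\ell(\bd F_2)$, hence shorter than a segment of $F_2$. So $\ell(E) \leq \ell(Z)$.

(b) Either the given subpath of $C$ contains a whole segment, or it is covered by at most two segments, one of which contains at least half of it. In both cases \ref{Piece} shows that $C$ is the image of some $\bd F_j$. A subpath of $C$ that does not overlap $Z$ then comes from a single interior arc of $F_j$, so it is shorter than $\frac16\ell(C)$.
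\end{proof}

\begin{lemma}\label{TwoThirds}
Let $q$ be an embedded edge path from $w$ to $w'$ that consists of two geodesics meeting at a vertex $c$. If $\ell(q)>3d(w,w')$, then some relator circuit $C$ has a subpath in $q$ of length greater than $\frac23\ell(C)$.
\end{lemma}

\begin{proof}
Passing to a subpath, we may assume that no proper subpath of $q$ between vertices is more than three times as long as the distance between its ends. As $q$ is not geodesic, $c$ is still an interior vertex of $q$. Let $p$ be a geodesic from $w$ to $w'$. If $p$ passed through an interior vertex $v$ of $q$, then minimality would give $\ell(q) \leq 3d(w,v)+3d(v,w')=3d(w,w')$. So $p \cup q$ is a simple geodesic triangle with corners $w,c,w'$. Let $M$ be a diagram for it. If $M$ has one face, then $q$ makes up more than three quarters of its boundary and we are done. Assume that $M$ has at least two faces.

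Suppose that a $1$-shell $F$ holds $w$ and no other corner. Its boundary consists of an initial subpath $\gamma$ of $q$ that does not go past $c$, an initial subpath $\alpha$ of $p$, and an interior arc $\iota$. Since $\ell(\gamma) \leq \frac12\ell(\bd F)$ and $\ell(\iota)<\frac16\ell(\bd F)$, we have $\ell(\alpha)>\frac13\ell(\bd F)$. So the last vertex $v$ of $\gamma$ satisfies
$$3d(v,w') \leq 3\bigl(\ell(\iota)+\ell(p)-\ell(\alpha)\bigr)<3\ell(p)-\tfrac12\ell(\bd F)<\ell(q)-\ell(\gamma).$$
This contradicts the minimality of $q$. The same argument applies at $w'$.

By Lemma \ref{Curvature} there are two or three shells. If there are two, then both are $1$-shells. One of them holds only one corner, and we have just seen that this corner must be $c$. If there are three, then each holds only one corner. Those at $w$ and $w'$ have $\kappa \leq 2$, so the one at $c$ has $\kappa \geq 2$. In either case some $1$-shell or $2$-shell $F$ holds $c$ and no other corner. Its exterior arc lies in $q$ and is longer than $\frac23\ell(\bd F)$.
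\end{proof}

\section{Proof of the main result}\label{Main}

By Proposition \ref{Cover}, it remains to establish the following.

\begin{proposition}\label{MainProp}
Every geodesic spanning tree $T$ of the Cayley graph of a $C'(1/6)$ presentation is $14$-tight.
\end{proposition}

We assume that this fails, construct two bigons, and then compare them.

\subsection{Construction of two bigons}

Suppose that $\pi_t$ takes at least three values on $B(g,r)$, where $h=\|g\|$ and $t \leq h-14r$. Regard these values as colors. The ball spans a connected subgraph of $\Gamma$, so some color is adjacent in it to two other colors. That is, there are edges $xy$ and $x'y'$ with endpoints in $B(g,r)$ such that $\pi_t(x)=\pi_t(x')$, while $\pi_t(x)$, $\pi_t(y)$ and $\pi_t(y')$ are distinct. The four endpoints have norms between $h-r$ and $h+r$.

Put $a=x \wedge y$, $a'=x' \wedge y'$ and $b=x \wedge x'$. After exchanging the two edges if necessary, we have
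\begin{equation}\label{Order}
\|a'\| \leq \|a\|<t \leq \|b\| \qquad\text{and}\qquad \|y \wedge y'\|<t.
\end{equation}
In particular, $a'$, $a$ and $b$ lie in this order on both $[1,x]$ and $[1,x']$.

Let $Z$ be the embedded circle formed by $[a,x]$, $[a,y]$ and the edge $xy$. Let $m$ be the endpoint of this edge of larger norm, or its midpoint if $\|x\|=\|y\|$. The distance from $1$ grows at unit speed along both paths in $Z$ from $a$ to $m$. So $Z$ is a simple geodesic bigon whose sides begin with $[a,x]$ and $[a,y]$. In the same way, the edge $x'y'$ gives a simple geodesic bigon $Z'$ whose sides begin with $[a',x']$ and $[a',y']$.

\subsection{Proof that the spanning tree is tight}

We first show that the bigons are placed as in Figure \ref{TwoBigons}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\coordinate (o) at (0,0);
\coordinate (ap) at (1.2,0);
\coordinate (a) at (2.6,0);
\coordinate (b) at (8.4,0);
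\coordinate (x) at (10,0.4);
\coordinate (y) at (10,1.2);
\coordinate (xp) at (10,-0.4);
\coordinate (yp) at (10,-1.2);
\draw (o)--(b)--(x);
\draw (b)--(xp);
\draw (a) .. controls (3.2,1.2) and (4.5,1.2) .. (y);
\draw (ap) .. controls (1.9,-1.2) and (3.5,-1.2) .. (yp);
\draw[ultra thick] (x)--(y);
\draw[ultra thick] (xp)--(yp);
\draw[dashed] (4.4,-1.5)--(4.4,1.4) node[above] {norm $t$};
\foreach \v in {o,ap,a,b,x,y,xp,yp} {\fill (\v) circle (1.8pt);}
\node[left] at (o) {$1$};
\node[above] at (ap) {$a'$};
\node[below] at (a) {$a$};
\node[above] at (b) {$b$};
\node[right] at (x) {$x$};
\node[right] at (y) {$y$};
\node[right] at (xp) {$x'$};
\node[right] at (yp) {$y'$};
\node at (6.5,0.55) {$Z$};
\node at (6.5,-0.6) {$Z'$};
\end{tikzpicture}
\caption{The two bigons. Thin lines lie in $T$. It may happen that $a=a'$ or $x=x'$.}
\label{TwoBigons}
\end{figure}

\begin{lemma}\label{Position}
We have $\|b\| \geq h-4r$ and $\|y \wedge y'\| \leq \|a\|$.
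\end{lemma}

\begin{proof}
Suppose not. By \eqref{Order}, we can take $(u,u')$ to be $(x,x')$ or $(y,y')$ so that $c=u \wedge u'$ satisfies
$$\|a'\| \leq \|a\|<\|c\|<h-4r.$$
The path $[u,u']$ consists of the geodesics $[u,c]$ and $[c,u']$, each longer than $3r$, while $d(u,u') \leq 2r$. By Lemma \ref{TwoThirds}, some relator circuit $C$ has a subpath in $[u,u']$ longer than $\frac23\ell(C)$. By \ref{Half}, its parts in $[c,u]$ and $[c,u']$ each have length at most $\frac12\ell(C)$. So both parts are longer than $\frac16\ell(C)$, and one is longer than $\frac13\ell(C)$.

Since $\|c\|>\|a\|$ and $T$ is a tree, $[c,u]$ lies in a side of $Z$ and $[c,u']$ meets $Z$ only at $c$. Likewise $[c,u']$ lies in a side of $Z'$ and $[c,u]$ meets $Z'$ only at $c$. Thus $C$ violates Lemma \ref{Bigon}(b) for $Z$ or for $Z'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{MainProp}]
The two sides of $Z$ begin with $[a,b]$ and $[a,y]$. The path $[a,b]$ also lies in a side of $Z'$. The path $[a,y]$ does not overlap $Z'$, because $y \wedge x'=a$ and $\|y \wedge y'\| \leq \|a\|$.

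Put $D=h-\|a\|$, so that $D \geq 14r+1$. By Lemma \ref{Position}, both paths have length at least $D-4r$. The relator circuit $E$ given by Lemma \ref{Bigon}(a) for $Z$ satisfies
$$\ell(E) \leq \ell(Z) \leq 2(D+r)+1 \leq 3(D-4r).$$
Hence $E$ has one subpath of length $\frac13\ell(E)$ in $[a,b]$ and another in $[a,y]$. This contradicts Lemma \ref{Bigon}(b) for $Z'$.
\end{proof}

Propositions \ref{Cover} and \ref{MainProp} give Theorem \ref{IntroThm} in the following explicit form, in which $S$ need not even be finite.

\begin{theorem}
Let $G=\langle S \mid R\rangle$ be a $C'(1/6)$ presentation, and give $G$ the word metric of $S$. For every integer $r \geq 1$ there is a partition of $G$ into sets of diameter at most $176r$ such that each ball of radius $r$ meets at most three of them. In particular, $\asdimAN(G) \leq 2$.
\end{theorem}

\end{document}
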